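\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\LT}{\mathfrak{t}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\git}{/\!\!/}
\newcommand{\eo}{\eta^{\circ}}
\newcommand{\Loop}{\mathcal{L}}

\title{Three-Dimensional Extensions of the Moore--Tachikawa Theory}
\author{Claude}
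\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore and Tachikawa asked whether their two-dimensional topological field theory, valued in holomorphic symplectic varieties, belongs to a $0$-$1$-$2$-$3$ theory in which three-manifolds give Lagrangian subvarieties. We prove that it does not, for any nontrivial semisimple group and any choice of the variety attached to the pair of pants. Replacing affine quotients by quotient stacks does not help.

We then construct an extension of a modified theory. In genus zero, its varieties are the smooth varieties whose affine closures are the Moore--Tachikawa schemes. In every genus, they agree with those schemes away from the discriminant. This theory assigns smooth Lagrangian subvarieties to three-manifolds, and it is a truncation of a fully extended theory whose value on a point is the double classifying stack of the universal centralizer.
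\end{abstract}

\maketitle

\section{Introduction}

Let $G\neq 1$ be a connected complex semisimple group. Moore and Tachikawa \cite{MT} predicted a two-dimensional topological field theory which sends a circle to $G$, a surface to a Hamiltonian variety, and the gluing of surfaces to Hamiltonian reduction. Their paper ends with two open problems \cite[Section 6]{MT}. The second asks whether this theory is part of an extended field theory. They expect a $0$-$1$-$2$-$3$ theory, with Lagrangian subvarieties appearing at the top level. We answer this question in three steps:
\begin{enumerate}
\item The theory has no extension to three-manifolds by correspondences, whether Lagrangian or not; see Theorem~\ref{thm:main}.
\item Its stack-valued version extends neither up to three-manifolds nor down to points; see Theorem~\ref{thm:stacks}.
\item After a modification over the discriminant, a $0$-$1$-$2$-$3$ theory of the expected kind exists; see Theorems~\ref{thm:regular} and~\ref{thm:extended}.
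\end{enumerate}

\subsection{The obstruction for varieties}
We identify $\g=\operatorname{Lie}(G)$ with its dual by the Killing form $\langle\ ,\ \rangle$, and let $r$ be the rank of $G$. Fix a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ and let $S=e+\g_f$ be the Kostant slice. Set
\[
U=G\times S,\qquad \mu(g,s)=\Ad_g s,\qquad J=\{(g,s)\in U\mid \Ad_g s=s\}.
\]
The group $G$ acts on $U$ by left multiplication. The \textit{universal centralizer} $J$ is a smooth affine commutative group scheme over $S$.

Let $\Ham$ be the following symmetric monoidal category. Its objects are connected semisimple groups. A morphism $G_1\to G_2$ is an isomorphism class of reduced affine $G_1\times G_2$-schemes $X$ with an equivariant map $(\mu_1,\mu_2)\colon X\to\g_1\times\g_2$. Composition is
\[
Y\circ X=\big((X\times_{\g_2}Y)\git G_2\big)_{\red}.
\]
The identity of $G$ is $I_G=G\times\g$, with
\[
(a,b)\cdot(g,x)=(bga^{-1},\Ad_a x),\qquad \mu_1(g,x)=x,\qquad \mu_2(g,x)=\Ad_g x.
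\]
An affine Hamiltonian scheme gives a morphism of $\Ham$: one forgets the Poisson structure and the nilpotents, and changes the sign of the incoming moment map.

\begin{Definition}
A \textit{Moore--Tachikawa theory} for $G$ is a symmetric monoidal functor $\eta$ from the oriented two-dimensional cobordism category to $\Ham$ which sends the circle to $G$ and both discs to $U$.
\end{Definition}

This keeps only a part of the axioms of \cite[Section 3]{MT}. Schemes with the required gluing properties were constructed by Ginzburg--Kazhdan \cite{GK}, Braverman--Finkelberg--Nakajima \cite[Section 5]{BFN}, Arakawa \cite{Ar} and Crooks--Mayrand \cite{CM}; see also \cite{Bi}. These works treat circles and surfaces. We know of no earlier existence or non-existence theorem for three-manifolds.

Let $\Sigma_0,\Sigma_1$ be two cobordisms with the same incoming and outgoing circles. We write $C$ both for the union of these circles and for the set of them. A \textit{cobordism with corners} $M\colon\Sigma_0\Rightarrow\Sigma_1$ is a compact oriented three-manifold with boundary $\overline{\Sigma}_0\cup(C\times[0,1])\cup\Sigma_1$, taken up to diffeomorphism relative to the boundary. We fix an algebraically closed field $K\supseteq\C$; the main case is $K=\C$.

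\begin{Definition}\label{def:extension}
An \textit{extension of $\eta$ by relations} assigns to each $M\colon\Sigma_0\Rightarrow\Sigma_1$ a $G^C$-stable subset
\[
L_M\subseteq\big(\eta(\Sigma_0)\times_{\g^C}\eta(\Sigma_1)\big)(K)
\]
in such a way that
\begin{enumerate}
\item[(E1)] the subset assigned to a product $\Sigma\times[0,1]$ is the diagonal, and
\item[(E2)] gluing along a surface corresponds to composition of relations.
\end{enumerate}
\end{Definition}

Equivariance and compatibility with the moment maps are what allow $L_M$ to pass to Hamiltonian reductions. Thus a $1$-$2$-$3$ theory valued in groups, Hamiltonian varieties and Lagrangian correspondences gives such an extension. We do not ask that $L_M$ be Lagrangian, or even algebraic.

\begin{Theorem}\label{thm:main}
Let $\eta$ be any Moore--Tachikawa theory for $G$.
\begin{enumerate}
\item The theory $\eta$ has no extension by relations.
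\item Consider the category of spans of reduced $\C$-schemes, composed by reduced fiber product. No functor from closed oriented surfaces and three-dimensional cobordisms to this category sends the sphere to $\eta(S^2)$ and the torus to $\eta(T^2)$.
\end{enumerate}
\end{Theorem}

Part (2) makes no equivariance assumption. By passing to reduced subschemes, it also excludes spans of schemes and of derived schemes. Part (1) also excludes extensions by Fourier--Mukai kernels; see Remark~\ref{rem:kernels}.

\subsection{The obstruction for stacks}
One can instead compose Hamiltonian spaces by quotient stacks, as in Calaque's approach \cite{Ca}. The circle is then sent to $\g/G$, and the disc to $U/G=S$. Crooks and Mayrand \cite{CM} construct a two-dimensional theory of this kind with $\greg/G$ in place of $\g/G$, where $\greg$ is the set of regular elements. Its natural extensions would take values in iterated Lagrangian correspondences, and hence in iterated spans. We write $\Loop Y=Y\times_{Y\times Y}Y$ for the loop stack of $Y$.

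\begin{Theorem}\label{thm:stacks}
Let $Z$ be an oriented $1$-$2$-$3$ theory, or an oriented $0$-$1$-$2$ theory, valued in the bicategory of derived stacks, spans, and spans of spans. Then $Z(S^1)\simeq\Loop Z(D^2)$. In particular, if $Z(D^2)=S$, then $Z(S^1)$ is not a nonempty open substack of $\g/G$.
\end{Theorem}

\begin{Remark}
The question in \cite{MT} does not specify a target category. Theorems~\ref{thm:main} and~\ref{thm:stacks} treat targets in which three-manifolds give correspondences, as proposed there. They make no assertion about quantizations of the theory.
\end{Remark}

\subsection{An extension on the regular locus}
For a connected cobordism $\Sigma$ with set of boundary circles $C$, put $\epsilon_c=1$ if $c$ is outgoing and $\epsilon_c=-1$ if $c$ is incoming. Define the balanced product
\begin{equation}\label{eq:eo}
\eo(\Sigma)=(G^C\times J)/J^C,\qquad
(j_c)\cdot\big((g_c),a,s\big)=\Big((g_cj_c),\ a\prod_c j_c^{-\epsilon_c},\ s\Big),
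\end{equation}
where powers of $J$ are taken over $S$. It maps to $\greg^C$ by $x_c=\Ad_{g_c}s$. For disconnected $\Sigma$ we take the product over the components.

In genus zero, these are the open Moore--Tachikawa varieties of \cite{GK,Bi,CM}, and the Moore--Tachikawa schemes are their affine closures. Accordingly, we call a Moore--Tachikawa theory \textit{standard} if $\eta(\Sigma)=\operatorname{Spec}\mathcal{O}(\eo(\Sigma))$ for all connected $\Sigma$ of genus zero. Note that \eqref{eq:eo} does not depend on the genus.

\begin{Theorem}\label{thm:regular}\hfill
\begin{enumerate}
\item Each $\eo(\Sigma)$ is a smooth symplectic Hamiltonian $G^C$-variety. Gluing of surfaces corresponds to Hamiltonian reduction, with the quotient taken as an orbit space.
\item Each $M\colon\Sigma_0\Rightarrow\Sigma_1$ determines a smooth closed Lagrangian subvariety $L_M\subseteq\eo(\Sigma_0)^-\times\eo(\Sigma_1)$, where the minus sign reverses the symplectic form. These subvarieties satisfy the conditions of Definition~\ref{def:extension}. They are compatible with disjoint unions and with gluing along circles.
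\item If $\eta$ is standard, then $\eta(\Sigma)$ and $\eo(\Sigma)$ become isomorphic after inverting the discriminant, for connected $\Sigma$ of any genus.
\end{enumerate}
\end{Theorem}

The genus zero case of (1) is known from the works just cited. Part (3) cannot be improved, since the proof of Theorem~\ref{thm:main}(1) finds an obstruction over every point of the discriminant.

By Theorem~\ref{thm:stacks}, a theory in spans which extends to points must assign a loop stack to the circle. We obtain a suitable one by delooping $\greg/G\cong B_SJ$ once more.

\begin{Theorem}\label{thm:extended}
The stack $X=B_SB_SJ$ is $2$-shifted symplectic. Consequently, $Z(M)=\Map(M,X)$ is an oriented $0$-$1$-$2$-$3$ theory valued in iterated Lagrangian correspondences. After base change along a natural map $\greg\to Z(S^1)$ at each boundary circle, the sheaf of isomorphism classes of points of $Z(\Sigma)$ is $\eo(\Sigma)$, and the image of $Z(M)$ is $L_M$.
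\end{Theorem}

We prove this in Appendix~\ref{app}, using the extended AKSZ construction of Calaque--Haugseng--Scheimbauer \cite{CHS}. Several ideas behind these theorems come from earlier work. The action of $J$ on all centralizers is due to Ng\^o \cite[Section 2.1]{Ng}, and its role as a symmetry of field theories is developed by Ben-Zvi--Gunningham \cite{BG}. Gannon and Webster \cite[Section 3.4]{GW} interpret the balanced product over $J$ as the connected sum of surfaces; our $L_M$ for a connected sum cobordism is the graph of that operation. The picture of the underlying six-dimensional theory as a theory of gerbes is familiar in physics \cite{Wi}.

\section{Proof of the obstruction theorems}

We use the following facts, which go back to Kostant \cite{Ko}. Every $x\in\greg$ is conjugate to a unique point $\chi(x)\in S$. The map $\mu\colon U\to\greg$ is a torsor under $J$, acting by right multiplication. Finally, $\g=T_sS\oplus[\g,s]$ for $s\in S$, so the Killing form pairs $T_sS$ perfectly with the centralizer $\g_s$.

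\subsection{Cancelling handles}
The only topological input to Theorem~\ref{thm:main} is the following standard fact.

\begin{Lemma}\label{lem:handle}
Let $\Sigma$ be a connected surface and let $\Sigma^+$ be its connected sum with a torus. There are cobordisms $M\colon\Sigma\Rightarrow\Sigma^+$ and $M'\colon\Sigma^+\Rightarrow\Sigma$ whose composite is $\Sigma\times[0,1]$.
\end{Lemma}

\begin{proof}
Add a small tube to the surface $\Sigma\times\{1/2\}$ inside $\Sigma\times[0,1]$. The resulting copy of $\Sigma^+$ cuts the product into $M$ and $M'$.
\end{proof}

\subsection{The centralizer action for a punctured torus}
Let
\[
\mathcal{Z}=\{(g,x)\in G\times\g\mid \Ad_gx=x\},
\]
with $G$ acting by simultaneous conjugation.

\begin{Lemma}\label{lem:semisimple}
The closure of every $G$-orbit in $\mathcal{Z}$ contains a pair $(g,x)$ with $x$ semisimple.
\end{Lemma}

\begin{proof}
Let $(g,x)\in\mathcal{Z}$, and let $x=x'+x''$ be the Jordan decomposition, with $x'$ semisimple. Then $g$ lies in the connected reductive group $G_{x'}$ and centralizes $x''$. Let $\gamma$ be a Jacobson--Morozov cocharacter of $G_{x'}$ for $x''$. The centralizer of $x''$ in $G_{x'}$ lies in the parabolic subgroup defined by $\gamma$. Hence $\lim_{t\to0}\gamma(t)\cdot(g,x)$ exists, and its second coordinate is $x'$.
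\end{proof}

Let $H=\eta(T')$, where $T'$ is the torus with one incoming boundary circle. This is a $G$-scheme over $\g$. For $s\in S$, let $H_s$ be its reduced fiber over $s$, and let $N_s$ be the unipotent radical of the centralizer $G_s$.

\begin{Proposition}\label{prop:trivial}
The group $N_s$ acts trivially on $H_s$.
\end{Proposition}

\begin{proof}
Let $V\colon G\times G\to G$ be the value of $\eta$ on the pair of pants, with maps $\mu_1,\mu_2,\mu_3$ to $\g$. The surface $T'$ is the partial trace of the pair of pants over its second and third circles. Symmetric monoidal functors preserve partial traces. In $\Ham$ they can be computed using the self-duality of $G$ whose evaluation and coevaluation are both $I_G$. This gives
\[
H=\big(\{v\in V\mid\mu_2(v)=\mu_3(v)\}\git G\big)_{\red},
\]
where we divide by the diagonal of the second and third copies of $G$. Put $V_s=\mu_1^{-1}(s)_{\red}$. Taking invariants is exact, so there is a $G_s$-equivariant isomorphism
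\begin{equation}\label{eq:fiber}
H_s\cong\big(\{v\in V_s\mid\mu_2(v)=\mu_3(v)\}\git G\big)_{\red}.
\end{equation}

Capping the first circle of the pair of pants gives a cylinder, and composing with $U$ amounts to restricting to $S$. Therefore $\mu_1^{-1}(S)_{\red}\cong I_G$. We may thus regard $V_s$ as a closed $G\times G$-stable subvariety of $G\times\g$, on which $\mu_2(g,x)=x$ and $\mu_3(g,x)=\Ad_gx$. The action of $N_s$ on $V_s$ commutes with $G\times G$ and preserves $\mu_2$ and $\mu_3$.

Fix $x\in\g$ with $(1,x)\in V_s$. Since $N_s$ preserves $\mu_2$ and commutes with left translation, there is a morphism $a\colon N_s\to G$ such that
\[
n\cdot(g,x)=(g\,a(n),x).
\]
Preservation of $\mu_3$ gives $a(n)\in G_x$. For $b\in G_x$, the element $(b,b)$ fixes $(1,x)$, so it also fixes $(a(n),x)$. It follows that $a(n)$ lies in the center of $G_x$, and that $a$ is a homomorphism. If $x$ is semisimple, this center is diagonalizable, and so $a$ is trivial. Hence $N_s$ fixes every $(g,x)\in V_s$ with $x$ semisimple.

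By \eqref{eq:fiber}, $H_s$ is the affine quotient of the closed $G$-stable subvariety $V_s\cap\mathcal{Z}$ of $\mathcal{Z}$. By Lemma~\ref{lem:semisimple}, each of its closed points is represented by a pair with $x$ semisimple, and is therefore fixed by $N_s$. As $H_s$ is reduced and of finite type, the action is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Apply Lemma~\ref{lem:handle} to the disc with one incoming circle. An extension would give $G$-stable relations
\[
L_M\subseteq(U\times_{\g}H)(K),\qquad L_{M'}\subseteq(H\times_{\g}U)(K)
\]
whose composite is the diagonal of $U(K)$.

Choose $s\in S$ which is not semisimple, for example $s=e$. Then $N_s\neq1$, because the commutative group $G_s$ contains the exponential of the nilpotent part of $s$. Let $u=(1,s)\in U$. Since $(u,u)$ lies in the composite, there is a point $y\in H(K)$ with $(u,y)\in L_M$ and $(y,u)\in L_{M'}$. This point lies over $s$, so $N_s$ fixes it by Proposition~\ref{prop:trivial}.

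For $1\neq n\in N_s$, we obtain $(nu,y)=n\cdot(u,y)\in L_M$. Thus $(nu,u)$ lies in the composite. This is a contradiction, since $G$ acts freely on $U$.
\end{proof}

\begin{Remark}\label{rem:kernels}
Suppose that the schemes $\eta(\Sigma)$ are of finite type. One might try to assign to $M$ an equivariant complex of quasi-coherent sheaves on $\eta(\Sigma_0)\times\eta(\Sigma_1)$, supported on the fiber product over $\g^C$, and to compose by convolution. This too gives an extension by relations.

Indeed, take $K$ of infinite transcendence degree over $\C$, and let $L_M$ be the set of $K$-points at which the derived fiber is nonzero. A $K$-point $(x,z)$ is defined over a finitely generated extension $K_0$ of $\C$. The fiber of a convolution at $(x,z)$ is the complex of global sections of $\mathcal{F}_x\otimes^{L}\mathcal{G}_z$ on a noetherian affine $K_0$-scheme. By \cite[Section 2]{Ne}, it is nonzero exactly when both factors have nonzero derived fiber at some point. The residue field of that point embeds in $K$ over $K_0$, which gives (E2).
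\end{Remark}

\subsection{Closed surfaces}
Let $T\subseteq G$ be a maximal torus, with Lie algebra $\LT$ and Weyl group $W$. For any Moore--Tachikawa theory we have
\[
\eta(S^2)=U\circ U=J,\qquad \eta(T^2)=\tr(I_G)=(\mathcal{Z}\git G)_{\red}.
\]
The variety $J$ is smooth and affine of dimension $2r$. It is irreducible, since it is flat over $S$ and its generic fiber is a torus.

\begin{Lemma}\label{lem:torus}
The variety $\eta(T^2)$ is irreducible, with normalization $(T\times\LT)/W$. Every invertible function on $J$ is constant.
\end{Lemma}

\begin{proof}
The natural map $(T\times\LT)/W\to\eta(T^2)$ is finite, because its composite with the map to $G\git G\times\g\git G$ is finite. By Lemma~\ref{lem:semisimple}, a point of the target is represented by a pair $(g,x)$ with $x$ semisimple. Passing to a limit of $G_x$-conjugates, we may also assume that $g$ is semisimple. Then $g$ lies in a maximal torus of $G_x$, whose Lie algebra contains $x$. So the map is surjective.

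Where $x$ is regular semisimple, all orbits in $\mathcal{Z}$ are closed, and each meets $T\times\LT$ in one $W$-orbit. The map is therefore birational, which proves the first claim.

The base change of $J$ to $\LT_{\mathrm{reg}}$ is $W$-equivariantly isomorphic to $T\times\LT_{\mathrm{reg}}$. A unit on $J$ pulls back to a character of $T$ times a unit on $\LT_{\mathrm{reg}}$. This character is $W$-invariant, hence trivial. So the unit agrees with the pullback of its restriction to the identity section. That restriction is constant, as $S$ is an affine space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Applying Lemma~\ref{lem:handle} to the sphere, we would obtain spans
\[
J\leftarrow L\to\eta(T^2)\leftarrow L'\to J
\]
whose composite is isomorphic to the identity span. This isomorphism gives sections $\ell\colon J\to L$ and $\ell'\colon J\to L'$ which induce the same morphism $\phi\colon J\to\eta(T^2)$. If $\phi(u)=\phi(u')$, then $(\ell(u),\ell'(u'))$ is a point of the composite over $(u,u')$, so $u=u'$. Thus $\phi$ is injective.

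Both varieties have dimension $2r$, so $\phi$ is birational, and it lifts to the normalization $Y=(T\times\LT)/W$. By Zariski's main theorem, the lift is an open embedding.

Since $J$ is affine, its complement in $Y$ is empty or has pure codimension one. In the second case, the preimage of the complement in the factorial variety $T\times\LT$ is the zero set of a function. The product of the $W$-translates of this function restricts to a nonconstant unit on $J$, contrary to Lemma~\ref{lem:torus}. Hence $J\cong Y$.

However, $W$ acts faithfully and without reflections on the tangent space $\LT\oplus\LT$ at $(1,0)$. So $Y$ is singular by the Chevalley--Shephard--Todd theorem, whereas $J$ is smooth.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stacks}}
We recall three facts about iterated spans from \cite{Ha}.
\begin{enumerate}
\item Every object $A$ is self-dual, with evaluation and coevaluation given by the diagonal. The trace of a span $A\leftarrow Y\to A$ is therefore $Y\times_{A\times A}A$.
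\item A span $A\leftarrow Y\to B$ has the reversed span as its right adjoint. The unit is $A\leftarrow Y\to Y\times_BY$, and the counit is $Y\times_AY\leftarrow Y\to B$.
\item A span is invertible exactly when both legs are equivalences. Composing with an invertible span therefore does not change the middle term, which we call the \textit{apex}.
\end{enumerate}
Duals and adjoints are unique up to equivalence, and are preserved by $Z$.

First let $Z$ be a $0$-$1$-$2$ theory, and put $Y=Z(\mathrm{pt})$. The circle is the trace of the identity of a point, so $Z(S^1)\simeq\Loop Y$. The disc is the unit of the adjunction for the coevaluation of a point, so its apex is $Y$. This proves the claim in this case.

Now let $Z$ be a $1$-$2$-$3$ theory, and put $A=Z(S^1)$ and $D=Z(D^2)$. We compute the apex attached to a solid torus in two ways.

The unit of the adjunction for the coevaluation of $S^1$ is the product of an annulus and an interval. This is a solid torus, and by (1) and (2) its apex is $A$.

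Next, let $d\colon\emptyset\to S^1$ be the disc, with right adjoint $d^R$. Consider the composite
\[
\id_{\emptyset}\Longrightarrow d^R\circ d\cong\tr(d\circ d^R)\Longrightarrow\tr(\id_{S^1})
\]
of the unit with the trace of the counit. The first arrow is a ball, and the second attaches a one-handle, so this is again a solid torus. By (1) and (2), its apex is
\[
D\times_{E}(D\times_{A\times A}A),\qquad\text{where } E=(D\times D)\times_{A\times A}A.
\]
Since $D\times_{A\times A}A\simeq D\times_{D\times D}E$, this apex is $D\times_{D\times D}D=\Loop D$.

The two solid tori are diffeomorphic as oriented manifolds. They therefore differ by the mapping cylinder of a diffeomorphism of their boundaries, which is invertible. By (3), $A\simeq\Loop D$.

Finally, $\Loop S$ is a derived scheme, whereas every point of $\g/G$ has a nontrivial automorphism group. This proves the last assertion. \qed

\section{Construction of the extension on the regular locus}

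This section proves Theorem~\ref{thm:regular}. All of the gluing statements reduce to one fact. If $\Gamma$ is a finite connected oriented graph and $A$ is an abelian group, then the sequence
\begin{equation}\label{eq:graph}
A^{\mathrm{edges}}\xrightarrow{\ \partial\ }A^{\mathrm{vertices}}\xrightarrow{\ \mathrm{product}\ }A\longrightarrow 1
\end{equation}
is exact.

\subsection{Surfaces}
Consider the one-form $\lambda(g,s)=\langle s,g^{-1}dg\rangle$ on $U$, and its restriction to $J$. Since $\Ad_js=s$ for $(j,s)\in J$, we have
\begin{equation}\label{eq:mult}
\lambda(gj,s)=\lambda(g,s)+\lambda(j,s)\qquad\text{on } U\times_SJ.
\end{equation}
Write tangent vectors to $U$ as pairs $(\xi,v)\in\g\oplus T_sS$, using left translation. Then
\[
d\lambda\big((\xi,v),(\xi',v')\big)=\langle v,\xi'\rangle-\langle v',\xi\rangle-\langle[s,\xi],\xi'\rangle.
\]
The decomposition $\g=T_sS\oplus[\g,s]$ shows that this form is nondegenerate. For $\xi\in\g_s$, the formula gives
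\begin{equation}\label{eq:contraction}
\iota_{\xi}\,d\lambda=-\langle\xi,ds\rangle.
\end{equation}
Thus the fibers of $J\to S$ are isotropic and pair perfectly with the base, so $d\lambda$ is also symplectic on $J$.

\begin{proof}[Proof of Theorem~\ref{thm:regular}(1)]
Let $\Sigma$ be connected. The quotient \eqref{eq:eo} is a $J$-torsor over the smooth variety
\[
B_C=\{(s,(x_c))\in S\times\greg^C\mid\chi(x_c)=s\text{ for all }c\}.
\]
In particular, it is a smooth variety, and
\begin{equation}\label{eq:dim}
\dim\eo(\Sigma)=|C|(\dim G-r)+2r.
\end{equation}
By \eqref{eq:mult}, the form
\[
\lambda_\Sigma=\lambda(a,s)+\sum_c\epsilon_c\lambda(g_c,s)
\]
descends to $\eo(\Sigma)$.

Give $U^C\times J$ the product symplectic form with signs $\epsilon_c$. The subvariety $G^C\times J$ is cut out by the equations $s_c=s$. By \eqref{eq:contraction}, contraction with the symplectic form identifies the tangent spaces of the $J^C$-orbits with the conormal spaces of this subvariety. So the subvariety is coisotropic, and the orbits give its null directions. Hence $d\lambda_\Sigma$ is symplectic. The action of $G^C$ preserves $\lambda_\Sigma$ and has moment map $(\epsilon_cx_c)$.

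Now glue cobordisms $\Sigma$ and $\Sigma'$ along a set $C_1$ of circles. We may assume that the result $\Sigma''$ is connected. At a point of $\eo(\Sigma)\times_{\g^{C_1}}\eo(\Sigma')$, all components $F$ of $\Sigma\sqcup\Sigma'$ have the same coordinate $s$. Choose representatives with the same $g_c$ on the two sides of each $c\in C_1$. Forgetting these $g_c$ and setting $a=\prod_Fa_F$ defines a surjective morphism
\begin{equation}\label{eq:glue}
\eo(\Sigma)\times_{\g^{C_1}}\eo(\Sigma')\longrightarrow\eo(\Sigma'').
\end{equation}
It is independent of the choices, since each $c\in C_1$ occurs once with each sign. By \eqref{eq:mult}, it pulls $\lambda_{\Sigma''}$ back to $\lambda_\Sigma+\lambda_{\Sigma'}$.

Using $G^{C_1}$, we can arrange that $g_c=1$ for $c\in C_1$. The remaining group $G_s^{C_1}$ acts on $(a_F)$ through the boundary map of the graph with vertices $F$ and edges $C_1$. By \eqref{eq:graph}, the fibers of \eqref{eq:glue} are exactly the $G^{C_1}$-orbits.
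\end{proof}

\subsection{Three-manifolds}
Let $M\colon\Sigma_0\Rightarrow\Sigma_1$ be connected, with nonempty boundary. We define $L_M$ by three conditions. First, the coordinates $x_c$ agree on $\Sigma_0$ and $\Sigma_1$. Second, all components $F$ of $\Sigma_0\sqcup\Sigma_1$ have the same coordinate $s$. Third, for representatives with the same $g_c$ on $\Sigma_0$ and $\Sigma_1$, we have
\begin{equation}\label{eq:LM}
\prod_{F\subseteq\Sigma_0}a_F=\prod_{F\subseteq\Sigma_1}a_F.
\end{equation}
Changing the common choice of the $g_c$ multiplies both sides by the same element, so this is well defined. A closed three-manifold is assigned a point. For disconnected $M$, we take the product over the components.

\begin{proof}[Proof of Theorem~\ref{thm:regular}(2)]
Let $M$ be connected, and let $k\geq1$ be the number of components of $\Sigma_0\sqcup\Sigma_1$. Then $L_M$ is closed and $G^C$-stable, and it is a $J^{k-1}$-torsor over $B_C$. It is therefore smooth of dimension $|C|(\dim G-r)+kr$. By \eqref{eq:dim}, this is half the dimension of $\eo(\Sigma_0)\times\eo(\Sigma_1)$. By \eqref{eq:mult} and \eqref{eq:LM}, the form $\lambda_{\Sigma_1}-\lambda_{\Sigma_0}$ vanishes on $L_M$. So $L_M$ is Lagrangian. Condition (E1) and compatibility with disjoint unions hold by definition.

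To prove (E2), glue $M\colon\Sigma_0\Rightarrow\Sigma_1$ to $M'\colon\Sigma_1\Rightarrow\Sigma_2$, and assume that the result $M''$ is connected. Let $\Gamma$ be the graph whose vertices are the components of $M\sqcup M'$ and whose edges are the components of $\Sigma_1$. It is connected. If $M''$ is closed, we need only produce one intermediate point; for this we take any $s$ and all $a_F=1$.

If $M''$ is not closed, both $L_{M'}\circ L_M$ and $L_{M''}$ require all coordinates $s$ to agree and the $x_c$ to match. Fix a pair of points with these properties, and choose common representatives $g_c$. An intermediate point is then a family $(a_F)$ in $G_s$, indexed by the edges of $\Gamma$. The equations \eqref{eq:LM} for $M$ and $M'$ prescribe its boundary. By \eqref{eq:graph}, a solution exists exactly when the product of the prescribed values is $1$. This is equation \eqref{eq:LM} for $M''$.

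Finally, glue $M\colon\Sigma_0\Rightarrow\Sigma_1$ and $M'\colon\Sigma'_0\Rightarrow\Sigma'_1$ along $C_1\times[0,1]$, obtaining $M''\colon\Sigma''_0\Rightarrow\Sigma''_1$. We claim that $L_{M''}$ is the image of $L_M\times_{\g^{C_1}}L_{M'}$ under the maps \eqref{eq:glue}. We may assume that $M''$ is connected, with nonempty boundary. Multiplying the equations \eqref{eq:LM} shows that the image lies in $L_{M''}$.

Conversely, take a point of $L_{M''}$ with coordinates $(a_{F''})$, and put $g_c=1$ for $c\in C_1$. Form a graph whose vertices are the components of $M\sqcup M'$ and the components $F''$ of $\Sigma_0''\sqcup\Sigma_1''$. Each component $F$ of the four unglued surfaces gives an edge, from the three-manifold containing it to the glued surface containing it. This graph is connected.

Label the edge $F$ by the unknown $a_F^{\pm1}$, with the plus sign at level $1$ and the minus sign at level $0$. We need the boundary of this chain to be $1$ at each three-manifold and $a_{F''}^{\pm1}$ at each $F''$. These values have product $1$, by \eqref{eq:LM} for $M''$. So \eqref{eq:graph} gives a solution.
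\end{proof}

\subsection{Comparison with the Moore--Tachikawa schemes}

\begin{proof}[Proof of Theorem~\ref{thm:regular}(3)]
Let $\delta\in\mathcal{O}(S)=\mathcal{O}(\g)^G$ be the discriminant, and use a subscript $\delta$ for the locus where it is invertible. The variety $(B_C)_\delta$ is affine, and hence so is $\eo(\Sigma)_\delta$. Global functions commute with localization, so $\eta(\Sigma)_\delta=\eo(\Sigma)_\delta$ when $\Sigma$ has genus zero.

In general, write $\Sigma$ as a composite of disjoint unions of connected surfaces of genus zero, and let $C_1$ be the set of cutting circles. Since $\Sigma$ is connected, the functions $\delta(x_c)$ all agree on the fiber product of the corresponding schemes. Thus $\eta(\Sigma)_\delta=Q\git G^{C_1}$, where $Q$ is the fiber product of the varieties $\eo(F)_\delta$ over the pieces $F$.

The variety $Q$ is a torsor under a family of tori over $(B_{C\sqcup C_1})_\delta$, so it is smooth, affine and irreducible. By part (1), it maps onto $\eo(\Sigma)_\delta$ with the $G^{C_1}$-orbits as fibers. Hence $Q\git G^{C_1}\to\eo(\Sigma)_\delta$ is a bijection from an irreducible variety to a smooth one. It is an isomorphism by Zariski's main theorem.
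\end{proof}

\subsection{Particular examples}
For the three-ball, $L_M$ is the identity section of $\eo(S^2)=J$. For the three-sphere with three balls removed, viewed as a cobordism $S^2\sqcup S^2\Rightarrow S^2$, it is the graph of multiplication in $J$. More generally, for connected $\Sigma$ and $\Sigma'$, the cobordism from $\Sigma\sqcup\Sigma'$ to the connected sum gives the graph of the quotient map
\[
\eo(\Sigma)\times_S\eo(\Sigma')\longrightarrow\eo(\Sigma)\times_S^J\eo(\Sigma')=\eo(\Sigma\#\Sigma').
\]

For $G=\operatorname{SL}_2$, write $s^2=u\cdot1$, and write elements of the centralizer of $s$ as $a+bs$. Then
\[
J=\{a^2-ub^2=1\},\qquad (T\times\LT)/W=\{c^2=u(a^2-1)\}.
\]
The natural map between them is given by $c=ub$. It is an isomorphism over $u\neq0$, and it contracts the two lines $u=0$, $a=\pm1$ to the two singular points. These lines are the orbits of the group $N_e$ in Proposition~\ref{prop:trivial}.

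\appendix
\section{Connection to shifted symplectic geometry}\label{app}

We use the following result of Calaque--Haugseng--Scheimbauer, which builds on \cite{PTVV,Ca}. Manifolds are regarded as constant stacks.

\begin{Theorem}[\cite{CHS}]\label{thm:CHS}
Let $X$ be an $m$-shifted symplectic derived Artin stack over $\C$. For every $n$, the assignment $M\mapsto\Map(M,X)$ is a symmetric monoidal functor from the $(\infty,n)$-category of oriented cobordisms of dimensions $0,\dots,n$ to the $(\infty,n)$-category of $m$-shifted symplectic stacks and iterated Lagrangian correspondences.
\end{Theorem}

\subsection{The symplectic structure}
The smooth Artin $2$-stack $X=B_SB_SJ$ is the colimit of the simplicial $S$-scheme $X_\bullet$, where $X_n$ is the scheme of normalized $J$-valued $2$-cocycles on the $n$-simplex. Each $X_n$ is a power of $J$ over $S$, so it is smooth and affine. In particular, $X_0=X_1=S$ and $X_2=J$.

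Closed forms satisfy descent \cite[Section 1]{PTVV}. A closed two-form of degree $2$ on $X$ is therefore given by a cocycle of total degree $4$ in the double complex $\Omega^{\geq2}(X_\bullet)$. Take $\omega=d\lambda\in\Omega^2(X_2)$. It is closed, and it vanishes on the identity section. By \eqref{eq:mult}, the form $\sum_i(-1)^id_i^*\omega$ on $X_3$ is the pullback of $\omega$ along the alternating product of the face maps. That product lands in the identity section, by the cocycle condition. So $\omega$ is a cocycle.

Nondegeneracy can be checked at $\C$-points of $X$, each of which comes from some $s\in S$. The tangent complex there is the normalized complex of $T_sX_\bullet$, namely $T_sS\oplus\g_s[2]$. The pairing induced by $\omega$ is computed by the Eilenberg--Zilber map, as in \cite{CZ}. Between degrees $0$ and $2$ there is only one shuffle. So, up to sign, the pairing is
\[
(v,\xi)\longmapsto\omega_{(1,s)}\big((0,v),(\xi,0)\big)=\langle v,\xi\rangle,\qquad v\in T_sS,\ \xi\in\g_s.
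\]
This is perfect. Hence $X$ is $2$-shifted symplectic, and Theorem~\ref{thm:CHS} with $n=3$ gives the theory $Z$ of Theorem~\ref{thm:extended}.

\subsection{Recovering the varieties}
For a derived stack $Y$, let $|Y|$ be the \'etale sheaf on ordinary $\C$-schemes associated to the presheaf of isomorphism classes of points of $Y$. The torsor $U\to\greg$ is classified by a map to $B_SJ$. This is the stack of loops in $X$ based at its section $S$, so we obtain a map $\greg\to\Map(S^1,X)=Z(S^1)$. For a surface or a cobordism with corners $M$, with set of circles $C$, put
\[
Z^\circ(M)=Z(M)\times_{Z(S^1)^C}\greg^C.
\]
The following statement completes the proof of Theorem~\ref{thm:extended}.

\begin{Proposition}
For every surface $\Sigma$, we have $|Z^\circ(\Sigma)|\cong\eo(\Sigma)$. For every $M\colon\Sigma_0\Rightarrow\Sigma_1$, the image of $|Z^\circ(M)|$ in $\eo(\Sigma_0)\times\eo(\Sigma_1)$ is $L_M$.
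\end{Proposition}

\begin{proof}
We may assume that the manifolds are connected. A connected finite complex maps to a scheme only by constant maps. So, on ordinary schemes, all of the mapping stacks below may be computed relative to $S$, where $X$ is the Eilenberg--Mac Lane object $K(J,2)$.

Pull back along the $J^C$-torsor $U^C\to\greg^C$. This trivializes the prescribed maps from the boundary circles to $X$. The pullback of $|Z^\circ(\Sigma)|$ is therefore
\[
G^C\times H^2(\Sigma,\partial\Sigma;J)\cong G^C\times J.
\]
A change of trivialization $(j_c)\in H^1(\partial\Sigma;J)$ acts on the last factor through the connecting homomorphism to $H^2(\Sigma,\partial\Sigma;J)$. With the appropriate overall sign in the identification with $J$, this is multiplication by $\prod_cj_c^{-\epsilon_c}$. Descending gives \eqref{eq:eo}.

If $M$ is closed, the second claim is immediate. Otherwise, the same argument shows that the pullback of $|Z^\circ(M)|$ is $G^C\times H^2(M,C\times[0,1];J)$. There is an exact sequence
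\[
H^2(M,C\times[0,1];J)\longrightarrow H^2(\partial M,C\times[0,1];J)\longrightarrow H^3(M,\partial M;J)\cong J.
\]
By excision, the middle term is a product of copies of $J$, one for each component of $\Sigma_0\sqcup\Sigma_1$. The last map multiplies these coordinates, with opposite signs on $\Sigma_0$ and $\Sigma_1$. Its kernel is cut out by \eqref{eq:LM}, as required.
\end{proof}

\end{document}
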